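\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{{\mathbb{G}_a}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\newcommand{\gsep}{\gamma_{\mathrm{sep}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title[Degree and size of separating sets]{The degree and the size of separating sets for linear actions of the additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite dimensional representation of the additive group in characteristic zero, we determine the least degree in which the invariants form a separating set. We also prove a lower bound for the size of a separating set, and construct separating sets of nearly that size for isotypic representations.
\end{abstract}

\maketitle

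\section{Introduction}

Let a group $G$ act linearly on a vector space $V$ over a field $\kk$. Invariant polynomials are the basic tool for telling orbits apart, but generators of the ring $\kk[V]^G$ are usually out of reach. This is already so for the additive group $\Ga$, whose invariants are the covariants of systems of binary forms. To distinguish orbits one needs much less than generators.

\begin{Def}[{\cite[Definition 2.3.8]{DerksenKemper}}]
An invariant $g$ \emph{separates} $v,v'\in V$ if $g(v)\neq g(v')$. A subset of $\kk[V]^G$ is a \emph{separating set} if its elements separate every pair of points that some invariant separates.
\end{Def}

There are two natural measures of the cost of separation. We write $\bsep(V)$ for the least $d$ such that the invariants of degree at most $d$ form a separating set, and $\gsep(V)$ for the least cardinality of a separating set.

From now on $\kk$ has characteristic zero and $G=\Ga$. Let $V_m$ be the indecomposable representation of dimension $m+1$. We fix a representation
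\[V=V_{n_1}\oplus\dots\oplus V_{n_k}\]
with coordinates $x_{s,j}$ ($0\le s\le n_j$, $1\le j\le k$). Its invariants form the kernel of the Weitzenb\"ock derivation $D$, given by $Dx_{s,j}=x_{s-1,j}$ and $Dx_{0,j}=0$. Put
\[n=\dim V,\qquad N=\max_j n_j,\qquad p=\sum_{j=1}^k\lceil n_j/2\rceil,\qquad
\mu=\begin{cases}1&\text{if some $n_j$ is odd,}\\ 2&\text{if all $n_j$ are even.}\end{cases}\]

Elmer and Kohls \cite{ElmerKohls} constructed a separating set for $V_N$ with about $\frac38N^2$ elements, of degree at most $2N+1$. Dufresne, Elmer and Sezer \cite[Theorem 1]{DES} treated arbitrary $V$. Their set has degree at most $2n-1$ (the proof gives $2N+1$), its size is quadratic in $n$, and each of its elements involves at most two summands. In the other direction, Kohls and Kraft \cite{KohlsKraft} showed that $\bsep(V_1\oplus V_N)\ge N+1$. The pairs of points that no invariant separates were studied in \cite{DufresneKohls,DufresneKraft}, and \cite[Section 3]{DufresneKohls} shows that $\gsep(V_N)\ge n$ when $N\geq 6$ and $N\equiv2\pmod 4$. This is one more than the obvious bound $n-1$.

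Our main result gives the exact degree for every representation.

\begin{theorem}\label{thm-degree}
We have
\[\bsep(V)=\frac{N}{\mu}+1,\]
with exactly three exceptions:
\[\bsep(V)=\begin{cases}
1&\text{if $N=1$ and only one summand is non-trivial,}\\
7&\text{if $N=5$,}\\
5&\text{if $N=6$ and $\mu=2$.}\end{cases}\]
Moreover, among the separating sets of degree at most $\bsep(V)$ there is
\begin{enumerate}
\item one with at most $2n-1$ elements;
\item if $k\ge2$, one with at most $2(k-1)n$ elements, each of which involves at most two summands.
\end{enumerate}
\end{theorem}

Once the degree is known, (1) and (2) follow by a standard projection argument. Our second result shows that both have the right order of magnitude, and nearly determines $\gsep(V)$ for isotypic $V$.

\begin{theorem}\label{thm-size}
Let $\kk$ be algebraically closed and $N\ge1$.
\begin{enumerate}
\item We have $\gsep(V)\ge n+p-2$ if $N\ge2$, and $\gsep(V)\ge n+p-3$ if $N=1$.
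\item If $V=kV_N$, then $\gsep(V)\le n+p-1$ when $4\nmid N$, and $\gsep(V)\le n+p+k-1$ when $4\mid N$. Furthermore $\gsep(kV_2)=4k-2$, and $\gsep(kV_1)=3k-3$ for $k\ge2$.
\item If no summand is trivial, a separating set whose elements each involve at most two summands has at least $(k-1)n/6$ elements.
\end{enumerate}
\end{theorem}

In particular $\gsep(V_N)=\frac32N+O(1)$. We do not determine $\gsep(V)$ for general $V$, where a gap remains between $n+p-2$ and $2n-1$. The sets built for Theorem \ref{thm-size}(2) are in general not of optimal degree, and the small sets in both theorems may contain inhomogeneous invariants.

Theorem \ref{thm-degree} is proved in Section \ref{sec-degree} and Theorem \ref{thm-size} in Section \ref{sec-size}. Section \ref{sec-products} answers a question of \cite{DES} on products of $\Ga$-varieties.

\section{Separating sets of minimal degree}\label{sec-degree}

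We normalize the action so that $g(\alpha\cdot v)=(\exp(\alpha D)g)(v)$, and omit the subscript $j$ when working in one summand. Give $x_{s,j}$ \emph{index} $s$ and \emph{weight} $n_j-2s$, and extend both additively to monomials. Together with the derivation
\[\Delta x_{s,j}=(s+1)(n_j-s)x_{s+1,j},\]
$D$ generates an action of $\mathfrak{sl}_2$ with these weights. So the components of an invariant with respect to degree and weight are invariants, and their weights are non-negative.

Let $P\subseteq V$ be the subspace on which the $p$ coordinates of positive weight vanish. For even $n_j$ put $y_j=x_{n_j/2,j}$. Up to normalization, the following polynomials are those of \cite{ElmerKohls,DES}:
\[f_i=\sum_{r=-i}^{i}(-1)^rx_{i-r}x_{i+r}\quad(2i\le n_j),\qquad
\sigma_i=\sum_{r=0}^i(-1)^r(2r+1)x_{i-r}x_{i+1+r}\quad(2i<n_j).\]
They satisfy $Df_i=0$ and $D\sigma_i=f_i$. Modulo $x_0,\dots,x_{i-1}$ we have $f_i\equiv x_i^2$ and $\sigma_i\equiv x_ix_{i+1}$. For a coordinate $\xi$ of index $s$, in any summand,
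\begin{equation}\label{eq-eps}
\epsilon_{\sigma_i}(\xi)=\sum_{q=0}^s\frac{(-1)^q}{q!}(D^q\xi)\,\sigma_i^q f_i^{s-q}
\end{equation}
is an invariant of degree $2s+1$. We recall two known facts.

\begin{proposition}\label{prop-known}
Let $v,v'\in V$.
\begin{enumerate}
\item[(a)] If $v\notin P$ and no invariant separates $v$ and $v'$, then they lie in the same orbit.
\item[(b)] Let $v,v'\in P$. If $y_j(v')=y_j(v)$ for all even $n_j$, or if $y_j(v')=(-1)^{n_j/2}y_j(v)$ for all even $n_j$, then no invariant separates $v$ and $v'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) See also \cite[Proposition 2.1]{DufresneKohls}. In some summand there is an $i<n_j/2$ with $f_i(v)=f_i(v')\ne0$. Move both points in their orbits so that $\sigma_i$ vanishes at them. Then \eqref{eq-eps} takes the value $f_i^s\xi$ at both points, so all their coordinates agree.

(b) This is \cite[Proposition 2]{DES}. On $P$ only the weight zero component of an invariant survives, and its restriction is a polynomial in the $y_j$. This component is an $SL_2$-invariant, and the Weyl element multiplies $y_j$ by $(-1)^{n_j/2}$.
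\end{proof}

The classical symbolic method supplies invariants of low degree that do not vanish on $P$.

\begin{proposition}\label{prop-graph}
Let $j_1,\dots,j_r$ be indices, not necessarily distinct, with $n_{j_a}=2l_a$. Suppose there are integers $h_{ab}=h_{ba}\ge0$ with $\sum_{b\ne a}h_{ab}=l_a$ for all $a$. Then some homogeneous invariant of degree $r$ and index $\sum l_a$, involving only these summands, restricts to $y_{j_1}\cdots y_{j_r}$ on $P$.
\end{proposition}

\begin{proof}
The polynomial $R=\prod_{a<b}(\lambda_a-\lambda_b)^{2h_{ab}}$ has degree $2l_a$ in $\lambda_a$ and total degree $\sum l_a$, and it is killed by $\sum\partial/\partial\lambda_a$. The linear map $\prod\lambda_a^{s_a}\mapsto\prod s_a!\,x_{s_a,j_a}$ turns this operator into $D$, so it sends $R$ to an invariant. On $P$ only the monomial $\prod\lambda_a^{l_a}$ contributes. Its coefficient in $R$ is the constant term of $\prod_{a<b}\bigl((\lambda_a-\lambda_b)^2/\lambda_a\lambda_b\bigr)^{h_{ab}}$. Up to sign, this integer is the mean of $\prod_{a<b}|\lambda_a-\lambda_b|^{2h_{ab}}$ over the unit torus of $\mathbb C^r$, so it is non-zero.
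\end{proof}

For even $i$, take $r=3$ and $h_{ab}=i/2$ in $V_{2i}$. This gives a cubic invariant $t_i\in\kk[x_0,\dots,x_{2i}]$ of index $3i$ with
\[t_i\equiv x_i^3\pmod{x_0,\dots,x_{i-1}}.\]
Such an invariant was first found in \cite[Section 5]{ElmerKohls}. For odd $i$, apply to $t_{i+1}$ the substitution $x_s\mapsto x_{s-1}$, $x_0\mapsto0$, which commutes with $D$. The result is a cubic invariant $t_i\in\kk[x_0,\dots,x_{2i+1}]$ with the same index formula and the same congruence.

We use covariants and transvectants in the following form. A \emph{chain of length $w$} is a sequence of polynomials $C=(C_0,\dots,C_w)$ with $DC_0=0$ and $DC_q=C_{q-1}$ for $q\geq 1$. The coordinates of a summand form a chain, denoted $x$. Write $(w)_q=w(w-1)\cdots(w-q+1)$. There are three constructions.
\begin{itemize}
\item An invariant $g$ of weight $w$ gives the chain $C_q=\Delta^qg/(q!\,(w)_q)$, of length $w$.
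\item A sequence $C$ is a chain exactly when $D$ acts as $\partial/\partial z$ on the polynomial $\sum_q(w)_qC_qz^{w-q}$. Multiplying these polynomials defines the product $CC'$ of two chains. Lengths add, and $(CC')_0=C_0C_0'$.
\item If $r$ is at most the lengths of $C$ and $C'$, then $[C,C']_r=\sum_{q=0}^r(-1)^qC_qC'_{r-q}$ is an invariant.
\end{itemize}
Given two points $v,v'$, we say that $C$ \emph{first differs at $r$} if $r$ is minimal with $C_r(v)\ne C_r(v')$. Two observations follow directly from the formula for $[C,C']_r$. In both, assume $C_0(v)\neq0$.
\begin{enumerate}
\item[(A)] If $C(v)=C(v')$, if $C'$ first differs at $r$, and if $C$ has length at least $r$, then $[C,C']_r$ separates $v$ and $v'$.
\item[(B)] If $C$ first differs at an even $r>0$, then $[C,C]_r$ separates $v$ and $v'$.
\end{enumerate}

Consider a summand $V_{n_j}$ and an $i<n_j/2$. By the definition of $\mu$ we have $2i+\mu\le n_j$. Regard $f_i$ and $t_i$ as invariants of the quotient $V_{2i+\mu}$, with coordinates $x_0,\dots,x_{2i+\mu}$. There they have weights $2\mu$ and $3\mu$. Using the derivation $\Delta$ of \emph{this quotient}, we obtain chains
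\[Q=(Q_0,\dots,Q_{2\mu}),\qquad T=(T_0,\dots,T_{3\mu}),\qquad Q_0=f_i,\quad T_0=t_i.\]
Here $Q_q$ is quadratic of index $2i+q$, and $T_q$ is cubic of index $3i+q$. Because these chains are short, they cannot detect a difference between two points in a coordinate far beyond $x_i$. This is what allows us to apply (A).

We need one coefficient:
\begin{equation}\label{eq-kappa}
\text{if $\mu=2$, the coefficient of $x_ix_{i+3}$ in $Q_3$ is $-i(i+3)/2$.}
\end{equation}
Indeed, put $B=(i+1)(i+2)$. In $V_{2i+2}$ we have $\Delta x_{i+r}=(B-r(r-1))x_{i+r+1}$. The monomials $x_{i-r}x_{i+r}$ of $f_i$ with $r=0,1,2,3$ contribute the following to the coefficient of $x_ix_{i+3}$ in $\Delta^3f_i/3!$:
\[2\left(\frac{B^2(B-2)}6-\frac{B(B-2)^2}2+\frac{(B-2)^2(B-6)}2-\frac{(B-2)(B-6)(B-12)}6\right).\]
The terms with $r>i$ vanish, as they should. The sum equals $-12(B-2)$, and division by $(4)_3=24$ gives \eqref{eq-kappa}.

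For the rest of this section, $d$ denotes the value claimed for $\bsep(V)$ in Theorem \ref{thm-degree}. If $d\ge2$, then $\mu(d-1)\ge N$.

\begin{proposition}\label{prop-one}
Let $v,v'$ be points of a summand $V_{n_j}$, with $v\notin P$. If no invariant of $V_{n_j}$ of degree at most $d$ separates them, then they lie in the same orbit.
\end{proposition}

\begin{proof}
For $n_j=1,2,3,4$ the invariants of $V_{n_j}$ are generated in degrees at most $1,2,4,3$ respectively \cite{GraceYoung}. In each case this is at most $d$, so Proposition \ref{prop-known}(a) applies. Now let $n_j\ge5$. Then $d\ge5$, and $b=\lfloor(d-1)/2\rfloor$ is at least $2$.

Let $i<n_j/2$ be minimal with $x_i(v)\ne0$. The invariants $f_0,\dots,f_i$ and $t_i$ show that $x_0,\dots,x_{i-1}$ vanish at $v'$ and that $x_i(v')=x_i(v)$. Move both points in their orbits so that $x_{i+1}$ vanishes at them. Suppose that $v\ne v'$. Then the chain $x$ first differs at some $s=i+e$ with $e\ge2$. We find a separating invariant of degree at most $d$, which is a contradiction.

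Let $g$ be homogeneous of degree $a$ and index $ai+q$, with $q\le e$. Among the monomials of $g$ in $x_i,x_{i+1},\dots$, the only one that can involve a variable of index at least $s$ is $x_i^{a-1}x_s$, and it requires $q=e$. Hence:
\begin{itemize}
\item[$(*)$] if $q<e$, then $g(v)=g(v')$; if $q=e$, then $g(v)\ne g(v')$ exactly when $x_i^{a-1}x_s$ occurs in $g$.
\end{itemize}
In particular, neither $Q$ nor $T$ differs before $e$.

\emph{Case 1: $Q(v)\ne Q(v')$.} Let $Q$ first differ at $r$, so $2\le e\le r\le2\mu$. If $r$ is even, then $[Q,Q]_r$, of degree $4$, separates by (B). Otherwise $r=3$ and $\mu=2$. If $e=2$, then $f_{i+1}$ separates by $(*)$.

So let $e=3$. We have $4b\ge s$: for $N=6$ because $b=2$, and for $N\ge8$ because $4b\ge N-2\ge N/2+2\ge i+3$. Thus $[Q^b,x]_s$ is defined, and its degree is $2b+1\le d$. Modulo $x_0,\dots,x_{i-1}$ it equals $\sum_{q=0}^3(-1)^q(Q^b)_qx_{s-q}$. By \eqref{eq-kappa} and the definition of the product, its coefficient of $x_i^{2b}x_s$ is
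\[1+b\,\frac{(4)_3}{(4b)_3}\cdot\frac{i(i+3)}2\ne0.\]
So it separates by $(*)$.

\emph{Case 2: $Q(v)=Q(v')$.} If $s\le2\mu b$, then $[Q^b,x]_s$ separates by (A). Suppose that $s>2\mu b$. Since $s\le N\le\mu(d-1)$, we must have $d-1=2b+1$. In particular $d$ is even, so $V$ is not one of the exceptions of Theorem \ref{thm-degree}, and $N=\mu(2b+1)$. If $T(v)=T(v')$, then $[Q^{b-1}T,x]_s$ has degree $d$ and separates by (A).

It remains to consider $T(v)\ne T(v')$, which forces $e\le3\mu$. On the other hand, $i\le(N-\mu)/2=\mu b$ and $s>2\mu b$ give $e>\mu b$. Hence $b=2$ and $N=5\mu$. As $N=5$ is exceptional, we have $\mu=2$, $N=n_j=10$ and $d=6$. If $T$ first differs at $6$, then $[T,T]_6$ separates by (B). Otherwise $T$ first differs at $5$, so $e=5$, $i=4$ and $s=9$. The quadratic form
\[Y_8=12x_4x_{10}-36x_5x_9+60x_6x_8-35x_7^2\]
has weight $-8$ and is killed by the derivation $\Delta$ of $V_{10}$. So $D^9Y_8=0$, and $Y_q=D^{8-q}Y_8$ defines a chain of length $8$, with $Y_q$ of index $6+q$. The coefficient of $x_4x_9$ in $Y_7$ is $-24$. By $(*)$, $Y$ first differs at $7$. By (A), the invariant $[Q^2,Y]_7$, of degree $6$, separates.
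\end{proof}

We can now prove the upper bound in a precise form.

\begin{theorem}\label{thm-upper}
The invariants of degree at most $d$ that involve at most two summands form a separating set.
\end{theorem}

\begin{proof}
If $d=1$, then $V$ is trivial or is the sum of $V_1$ and a trivial representation, and the invariants are generated by linear forms. Let $d\ge2$, and suppose the invariants in the statement agree at $v$ and $v'$.

Assume first that one of the points, say $v$, is not in $P$. Choose a summand $V_{n_j}$ in which the first non-zero coordinate $x_{i,j}$ of $v$ has $i<n_j/2$. By Proposition \ref{prop-one}, we may move $v'$ in its orbit so that $v$ and $v'$ have the same component in $V_{n_j}$. There is a chain $C$ in the variables of this summand, of degree $d-1$ and length $\mu(d-1)\ge N$, with $C_0(v)\ne0$. For $d\ge3$ take a product of copies of $Q$ and $T$. For $d=2$ we have $n_j=N=\mu$ and $i=0$, and we take $C=x$. Clearly $C(v)=C(v')$. If the coordinate chain $x'$ of another summand first differed at $r$, then $[C,x']_r$ would separate by (A). Hence $v=v'$.

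Now let $v,v'\in P$. If $n_j=0$, then $y_j$ is a linear invariant. If $4\mid n_j$ and $n_j>0$, then $d\ge3$, and $t_{n_j/2}$ and $f_{n_j/2}$ restrict to $y_j^3$ and $y_j^2$. So $y_j(v)=y_j(v')$ whenever $4\mid n_j$.

If $n_j\equiv2\pmod4$, then $f_{n_j/2}$ gives $y_j(v')=\pm y_j(v)$. By Proposition \ref{prop-known}(b), it suffices to show that the sign is the same for any two such indices $j,j'$ with $y_j(v)y_{j'}(v)\ne0$. Write $n_j=2l$ and $n_{j'}=2l'$, with $l\le l'$ both odd. If $l=l'$, Proposition \ref{prop-graph} gives a quadratic invariant restricting to $y_jy_{j'}$. If $l<l'$, then $N\ge6$ and $d\ge5$. Apply Proposition \ref{prop-graph} to $(j,j',j',j')$ with
\[h_{12}=l,\qquad h_{13}=h_{14}=0,\qquad h_{23}=h_{24}=\frac{l'-l}2,\qquad h_{34}=\frac{l'+l}2.\]
This gives a quartic invariant restricting to $y_jy_{j'}^3$. In both cases the two signs agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-degree}]
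Theorem \ref{thm-upper} gives $\bsep(V)\le d$. For the reverse inequality we may assume $d\ge2$. The argument extends the example of Kohls and Kraft \cite{KohlsKraft}.

Let $\xi=x_{i,j}$ be a coordinate of weight $\mu$, and let $\eta\ne x_{i+1,j}$ be a coordinate of weight $-q<0$. Let $u$ be the point with $\xi=1$, and $u'$ the point with $\xi=\eta=1$, all other coordinates being zero. Since $x_{i+1,j}(\alpha\cdot u)=\alpha$, these points lie in different orbits. As $u\notin P$, some invariant separates them. Any such invariant contains a monomial $\xi^a\eta^c$ with $c\ge1$, and non-negativity of weights gives
\[\mu a\ge qc.\]
We can choose $\eta$ with $q=N$; for $N=1$ this uses a second non-trivial summand. Hence $\bsep(V)\ge N/\mu+1$.

If $N=5$, take $\xi=x_2$ and $\eta=x_5$ in a summand $V_5$. In degree at most $6$ the only possible monomial is $x_2^5x_5$. If $N=6$ and $\mu=2$, take $\xi=x_2$ and $\eta=x_5$ in a summand $V_6$. In degree at most $4$ the only possible monomials are $x_2^2x_5$ and $x_2^3x_5$. None of these three monomials occurs in an invariant. Indeed, by the Cayley--Sylvester formula, the invariants of $V_m$ of degree $a$ and index $r\le am/2$ form a space of dimension $\pi(r)-\pi(r-1)$, where $\pi(r)$ counts the partitions of $r$ into at most $a$ parts of size at most $m$. For $(m,a,r)=(5,6,15)$, $(6,3,9)$ and $(6,4,11)$, these dimensions are $32-32$, $8-8$ and $16-16$. This proves $\bsep(V)=d$.

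For (1) we use the usual generic projection (compare \cite{DufresneThesis}). If the action is trivial, the coordinates suffice. Otherwise, let $U$ be the space of invariants of degree at most $d$, and let $\Phi\colon V\to U^*$ be the evaluation map. Over $\bar\kk$ its image has dimension at most $n-1$. So the closure of the cone $\{\lambda(\Phi(v)-\Phi(v'))\}$ has dimension at most $2n-1$. Therefore $2n-1$ general elements of $U$ have no common zero on this cone except the origin, and they form a separating set. They can be chosen over $\kk$, since $\kk$ is infinite.

For (2), apply the same argument to the invariants of degree at most $d$ of each $V_{n_j}\oplus V_{n_{j'}}$ with $j<j'$. By Theorem \ref{thm-upper}, the union of the resulting sets is separating. Its size is at most $\sum_{j<j'}2(n_j+n_{j'}+2)=2(k-1)n$.
\end{proof}

\section{Separating sets of small size}\label{sec-size}

In this section $\kk$ is algebraically closed. Our lower bound rests on Grothendieck's connectedness theorem, as do the bounds for finite groups and for matrix invariants in \cite{DufresneJeffries,Elmer}. We use it in the following form (\cite[Expos\'e XIII]{SGA2}, \cite[Section 19.2]{BrodmannSharp}), obtained by passing to the completed local ring.

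\emph{Let $z$ be a point of an affine space of dimension $m$, and let $Z_1\cup Z_2$ be the zero set of $r$ polynomials. Suppose that $Z_1$ and $Z_2$ are closed, that both contain $z$, and that neither contains the other near $z$. Then $\dim_z(Z_1\cap Z_2)\ge m-r-1$.}

\begin{proposition}\label{prop-lower}
If $N\ge2$, then $\gsep(V)\ge n+p-2$. If $N=1$, then $\gsep(V)\ge n+p-3$.
\end{proposition}

\begin{proof}
Take a separating set with $r$ elements. Outside $P$ the fibres of the resulting map $V\to\kk^r$ are orbits, so $r\ge n-1$. We may therefore assume $p\ge2$.

Let $N\ge2$, and write $x_0,\dots,x_N$ for the coordinates of a summand $V_N$. Let $H\subset V$ be the hyperplane $x_N=0$. Let $z\in H\cap P$ be the point with $x_{N-1}=1$ and all other coordinates zero. The set $\Sigma\subseteq H\times H$ of pairs that no invariant separates is defined by $r$ equations. Write $\Sigma=Z_1\cup Z_2$, where $Z_1$ is the diagonal and $Z_2$ is the closure of $\Sigma\setminus Z_1$. No component of $Z_2$ lies in $Z_1$.

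The points $w\in H$ at which all coordinates of non-negative weight vanish form a space of dimension $p-1\ge1$. By Proposition \ref{prop-known}(b), $(z,z+w)\in\Sigma$ for all such $w$. Hence $(z,z)\in Z_2$.

We claim that $(v,v)\notin Z_2$ if $v\in H\setminus P$ and $x_{N-1}(v)\ne0$. Choose $f_i=D\sigma_i$, in some summand, with $f_i(v)\ne0$. If $(w,w')\in\Sigma$ and $f_i(w)\ne0$, then Proposition \ref{prop-known}(a) gives $w'=\alpha\cdot w$, where $\alpha=(\sigma_i(w')-\sigma_i(w))/f_i(w)$. Therefore
\[0=x_N(w')-x_N(w)=\alpha\Bigl(x_{N-1}(w)+\frac{\alpha}{2!}x_{N-2}(w)+\cdots\Bigr).\]
The second factor is a regular function of $(w,w')$ near $(v,v)$, and it is non-zero at $(v,v)$. So $\alpha=0$ on $\Sigma$ near $(v,v)$, which proves the claim.

Near $(z,z)$, the intersection $Z_1\cap Z_2$ thus lies in the diagonal of $H\cap P$, which has dimension $n-p-1$. In particular $Z_1\not\subseteq Z_2$ there. The connectedness theorem gives $n-p-1\ge(2n-2)-r-1$, that is, $r\ge n+p-2$.

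Now let $N=1$, so that $V=pV_1\oplus tV_0$ and $n=2p+t$. We adapt a topological argument of Bruns and Schw\"anzl \cite{BrunsSchwanzl}. By the Lefschetz principle we may take $\kk=\mathbb C$. Write points of $V$ as triples in $\mathbb C^p\times\mathbb C^p\times\mathbb C^t$, with action $\alpha\cdot(a,b,c)=(a,b+\alpha a,c)$. By Proposition \ref{prop-known}, the points $(a,0,0)$ and $(a+a',b,c)$ are separated unless $(a',c)=0$ and $a,b$ are linearly dependent.

Let $U\subset\mathbb C^{3p+t}$ be the set of those $(a',c,a,b)$ for which the two points are separated. It is a union of $r$ affine open sets. The Andreotti--Frankel theorem and the Mayer--Vietoris sequence give $H^q(U,\mathbb Q)=0$ for $q\ge3p+t+r$. On the other hand, $U$ is homotopy equivalent to the join of the sphere $S^{2(p+t)-1}$ with the manifold of unitary $2$-frames in $\mathbb C^p$. The latter is closed and orientable of dimension $4p-4$. So $H^{6p+2t-4}(U,\mathbb Q)\ne0$, and $r\ge3p+t-3=n+p-3$.
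\end{proof}

We turn to the construction for $V=kV_N$ with $N\ge1$. It adds up invariants along antidiagonals, a device familiar from \cite{BrunsSchwanzl,DufresneJeffries}. Number the summands $0,\dots,k-1$ and put $\xi_{sk+j}=x_{s,j}$. The coordinates of positive weight are then $\xi_0,\dots,\xi_{p-1}$. Below we always write
\[a=ik+j,\qquad b=sk+j',\qquad 0\le j,j'<k.\]
For $a<p$, let $f^{(a)}$ and $\sigma^{(a)}$ be the polynomials $f_i$ and $\sigma_i$ of the $j$th summand. Every monomial $\xi_u\xi_w$ of either one has $u+w\le2a+k$. Using \eqref{eq-eps}, define
\[\varphi_a=\epsilon_{\sigma^{(a)}}(\xi_a),\qquad g_{a,b}=\varphi_a\,\epsilon_{\sigma^{(a)}}(\xi_b).\]
These invariants are homogeneous, $\varphi_a$ of odd and $g_{a,b}$ of even degree. Both vanish wherever $\xi_0,\dots,\xi_a$ vanish. On the subspace
\[L_a=\{\xi_0=\dots=\xi_{a-1}=\xi_{a+k}=0\}\]
we have $\varphi_a=\xi_a^{2i+1}$ and $g_{a,b}=\xi_a^{2i+2s+1}\xi_b$.

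Put $\chi_b=(-1)^s(j'+1)$ and
\[B_c=\sum\chi_b\,\xi_a\xi_b,\]
the sum being over the ordered pairs $(a,b)$ with $a+b=c$ and $i+s\le N$. This is a linear combination of invariants $[x,x']_m$ with $m\le N$, where $x,x'$ are coordinate chains.

Call a pair $(a,b)$ with $a<p$ and $a\le b<n$ \emph{missed} if $b\ne a+k$ and $\xi_a\xi_b$ does not occur in $B_{a+b}$. For a missed pair, either $i+s>N$, or $j=j'$ and $s-i$ is odd and at least $3$. In both cases $s\ge i+2$, so $b>a+k$. Finally define
\[G_c=B_c+\sum_{\substack{(a,b)\text{ missed}\\ a+b=c}}g_{a,b},\qquad
F_c=\begin{cases}G_c+\varphi_{c-n}&\text{if } n+k\le c<n+p,\\ G_c&\text{otherwise.}\end{cases}\]

\begin{theorem}\label{thm-construction}
The following invariants together form a separating set for $kV_N$:
\begin{enumerate}
\item $\xi_0,\dots,\xi_{k-1}$;
\item $F_c$ for $k+1\le c\le n+p-1$;
\item if $4\mid N$, the cubic $t_{N/2}$ of each summand.
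\end{enumerate}
\end{theorem}

\begin{proof}
We first show that, on $L_a$,
\begin{enumerate}
\item[(i)] $G_c=0$ for $c<2a$, and $G_{2a}=\chi_a\xi_a^2$;
\item[(ii)] for $a<b<n$ with $b\ne a+k$, the function $G_{a+b}$ is a non-zero multiple of some $\xi_a^m\xi_b$, plus a polynomial in $\xi_a,\dots,\xi_{b-1}$.
\end{enumerate}
The terms $g_{a',b'}$ with $a'<a$ vanish on $L_a$, and those with $a'\ge a$ have $a'+b'>2a$. This gives (i).

In (ii), the leading term comes from $g_{a,b}$ if $(a,b)$ is missed, and from $B_{a+b}$ if it is not. The other monomials of $B_{a+b}$ that survive on $L_a$ involve only variables before $\xi_b$. Consider a term $g_{a',b'}$ with $a'>a$ and $a'+b'=a+b$. It is a polynomial in $f^{(a')}$, $\sigma^{(a')}$ and variables $\xi_w$ with $w\le b'<b$. If a monomial $\xi_u\xi_w$ of $f^{(a')}$ or $\sigma^{(a')}$ survives on $L_a$, then $u\ge a$, and so
\[w\le2a'+k-a<a'+b'-a=b.\]
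The same holds for $u$, and (ii) follows.

Suppose now that the listed invariants agree at $v$ and $v'$, and that not both points lie in $P$. Let $a<p$ be minimal such that $\xi_a$ is non-zero at one of them. Moving the points in their orbits, we may assume that both lie in $L_a$. Indeed, at a point with $\xi_a\ne0$ we can make $\xi_{a+k}$ vanish. A point with $\xi_a=0$ cannot occur: if $a<k$ it is detected by the invariant $\xi_a$, and if $a\ge k$ by $F_{2a}=G_{2a}$, which equals $\chi_a\xi_a^2$ wherever $\xi_0,\dots,\xi_{a-1}$ vanish.

On $L_a$ we have $F_c=G_c$ for $c<n+a$. If $a<k$, then $\xi_0,\dots,\xi_{k-1}$ agree at the two points, and (ii) gives $v=v'$ by induction on $b$. Only indices $a+b\ge k+1$ are used here.

If $a\ge k$, then (i) gives $\xi_a(v')=\varepsilon\xi_a(v)$ with $\varepsilon=\pm1$. Every $G_c$ is an even function, so $G_c(\varepsilon v')=G_c(v)$ for $2a\le c<n+a$. Now (ii) gives $\varepsilon v'=v$. If $\varepsilon=-1$, then
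\[F_{n+a}(v)-F_{n+a}(v')=2\varphi_a(v)\ne0,\]
a contradiction. Hence $v=v'$.

Finally let $v,v'\in P$. For odd $N$ there is nothing to prove, by Proposition \ref{prop-known}(b). For even $N$ and $0\le e\le2k-2$, we have on $P$
\[F_{2p+e}=B_{2p+e}=(-1)^{N/2}\,\frac{e+2}2\sum_{j+j'=e}y_jy_{j'}.\]
So the polynomial $(\sum_jy_jz^j)^2$ is the same at $v$ and $v'$, and the vectors $(y_j(v))_j$ and $(y_j(v'))_j$ agree up to a common sign. If $4\mid N$, the cubics show that they are equal. In either case Proposition \ref{prop-known}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-size}]
Part (1) is Proposition \ref{prop-lower}. For (2), the first two families of Theorem \ref{thm-construction} have $n+p-1$ members, and the third has $k$. If $N\le2$, then $p=k$ and $F_{n+p-1}=0$. If $N=1$ and $k\ge2$, then $F_{n+p-2}$ is a multiple of $[x,x]_1=0$ as well. In these two cases the upper bound meets the lower bound of (1).

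For (3), let $S$ be such a separating set and fix $j\ne j'$. Take $u\in V_{n_j}\setminus P$. Let $W\subset V_{n_{j'}}$ be the subspace on which the coordinates of non-negative weight vanish; it has dimension $\lceil n_{j'}/2\rceil$. The points of $u+W$ lie in distinct orbits outside $P$, so $S$ separates them. By Proposition \ref{prop-known}(b), an invariant that does not involve both summands is constant on $u+W$. Hence at least $\lceil n_{j'}/2\rceil$ elements of $S$ involve both summands, and by symmetry at least $\lceil n_j/2\rceil$ do. Summing over all pairs gives $|S|\ge(k-1)p/2$. Since no summand is trivial, $p\ge n/3$.
\end{proof}

The table compares our results with the sets of \cite{ElmerKohls,DES}. In the last three columns $k\ge2$.

\begin{center}
\small
\begin{tabular}{c||c|c|c|c|c|c|c|c}
$V$&$V_5$&$V_6$&$V_7$&$V_8$&$V_{10}$&$kV_2$&$kV_3$&$kV_5$\\
\hline\hline
earlier degree bound&11&13&15&17&21&5&7&11\\
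$\bsep(V)$&7&5&8&5&6&2&4&7\\
\hline
earlier size&16&20&28&34&49&$2k^2+k$&$5k^2+2k$&$12k^2+4k$\\
$\gsep(V)\le$&8&9&11&13&15&$4k-2$&$6k-1$&$9k-1$\\
$\gsep(V)\ge$&7&8&10&11&14&$4k-2$&$6k-2$&$9k-2$
\end{tabular}
\end{center}

\section{A note on products of varieties}\label{sec-products}

Domokos and Szab\'o \cite{DomokosSzabo} studied how many factors of a product of $G$-varieties a separating invariant has to involve. It is asked in \cite[Section 3]{DES} whether two factors suffice for arbitrary affine $\Ga$-varieties. They do, and the question reduces to the linear case.

\begin{proposition}
Let $X=X_1\times\dots\times X_k$ be a product of affine $\Ga$-varieties. The invariants that depend on at most two factors form a separating set for $\kk[X]^{\Ga}$.
\end{proposition}

\begin{proof}
Let the invariant $g$ separate $x,x'\in X$. Choose finite dimensional $\Ga$-stable subspaces $U_j\subseteq\kk[X_j]$ with $g\in U_1\otimes\dots\otimes U_k$. The evaluation maps $X_j\to U_j^*$ combine to an equivariant morphism $\psi\colon X\to W=U_1^*\oplus\dots\oplus U_k^*$. The tensor $g$ defines a multilinear invariant $\tilde g$ on $W$ with $g=\tilde g\circ\psi$. So $\tilde g$ separates $\psi(x)$ and $\psi(x')$.

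Decompose each $U_j^*$ into indecomposable summands. By Theorem \ref{thm-upper}, or by \cite[Theorem 1]{DES}, some invariant $h$ involving at most two of these summands separates $\psi(x)$ and $\psi(x')$. Then $h\circ\psi$ depends on at most two factors of $X$ and separates $x$ and $x'$.
\end{proof}

\end{document}
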